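\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\WC}{\mathcal{WC}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\WCQ}{\mathrm{WCQSym}}
\newcommand{\WPQ}{\mathrm{WPQSym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\begin{document}

\setcounter{section}{-1}

\title[The structure theorem for weak peak functions]{On the structure theorem for weak peak quasisymmetric functions}
\author{Claude}
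\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's structure theorem for the weak peak quasisymmetric functions (WPQSym), and correct the index set of its basis. One triangularity argument produces a $\bZ$-basis of WPQSym made of weak peak functions, and shows that WPQSym is the lattice spanned by the rescaled monomial functions $2^{\ell(\ga)}M_\ga$, where $\ga$ runs over all weak compositions. It follows at once that WPQSym is a graded subring and a Hopf subalgebra of the weak composition quasisymmetric functions (WCQSym), and that the two coincide over $\bQ$. Our basis contains the family proposed by Li. That family is therefore linearly independent, but it does not span in any positive degree.
\end{abstract}

\maketitle

\section{Introduction}

Quasisymmetric functions have bases indexed by compositions. In \cite{GTY} Guo, Thibon and Yu allow zero parts and obtain the Hopf algebra WCQSym of weak composition quasisymmetric functions, which they relate to free commutative Rota-Baxter algebras. In \cite{Li} Li applies Stembridge's enriched $P$-partitions \cite{Ste} in this setting, attaches a weak peak function $K_\al$ to each weak composition $\al$, and studies the $\bZ$-span WPQSym of these functions.

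The main structure theorem, \cite[Theorem 3.6]{Li}, makes three assertions:
\begin{enumerate}
\item[(a)] WPQSym is a graded subring of WCQSym;
\item[(b)] the $K_\al$ with $\al$ in the set $\PC(n)$ of \eqref{PC} are linearly independent;
\item[(c)] these functions span the degree $n$ component $\WPQ_n$ over $\bZ$.
\end{enumerate}
There (a) is derived from a shuffle rule, together with binomial identities that straighten runs of zeros. For (b) the $K_\al$ are expanded in monomial functions. As different $K_\al$ can share a leading monomial function, the argument continues with a reduction to a special family and a comparison of lower coefficients. We know of no other published proof.

In this paper we prove (a) and (b) as stated. \emph{Assertion} (c) \emph{is false for every $n\geq1$}. For instance, $K_{10}$ is not in the span of the proposed basis; see Remark \ref{false}. We repair it by enlarging $\PC(n)$ to an explicit set $\PC^+(n)$ which does index a $\bZ$-basis. The same argument gives the description
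\[
\WPQ_n=\bigoplus_{\ga}\bZ\,2^{\ell(\ga)}M_\ga,
\]
summed over all weak compositions $\ga$ of $n$, from which (a) is evident.

The idea is to expand $K_\al$ in the enriched monomial functions $\eta_\ga$. For compositions with odd parts these are, up to sign, Hsiao's monomial peak functions \cite{Hs}; see also \cite[\S6]{ABS}. In \cite{GV} Grinberg and Vassilieva extend them to all compositions, and use them to expand the enumerator of a chain with positive weights. They also remark that weights $0$ and $1$ lead to weak composition quasisymmetric functions. Our Lemma \ref{exp} is their expansion, with their inclusion-exclusion proof, which works for zero weights too. The step added here is Lemma \ref{code}. It encodes a part $m$ by the smallest binary word of odd length and sum $m$, and this code makes the expansion unitriangular.

The paper is arranged in four further sections. In $\S1$ we fix notation and recall WCQSym. In $\S2$ we define the $K_\al$ and expand them in the $\eta_\ga$. In $\S3$ we prove the structure theorem, using nothing from \cite{Li} except definitions. In $\S4$, which is not needed for that proof, we deduce the Hopf and Rota-Baxter subalgebra statements of \cite{Li} and recover the explicit product, coproduct and antipode formulas.

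\section{Background}

\subsection{Notations and definitions}
Let $\bN=\{0,1,2,\dots\}$, $[a,b]=\{i\in\bZ\mid a\leq i\leq b\}$ and $[N]=[1,N]$. A \textit{weak composition} $\al$ is a finite, possibly empty, sequence in $\bN$, often written as a word. It has \textit{length} $\ell(\al)$ and sum $|\al|$, and $\WC(n)$ is the set of those with sum $n$. If $|\al|=n$ and all parts are positive, then $\al$ is a \textit{composition} and we write $\al\vDash n$.

Replacing each positive part $s$ of $\al$ by a string $1^s$ of $s$ ones, and keeping the zeros, gives a binary word $w(\al)$, whose length is denoted by $\|\al\|$. The \textit{descent set} $D(\al)$ consists of the positions in $w(\al)$ at which these strings end. The \textit{peak set} is
\[
P(\al):=\{i\in D(\al)\cap[2,\|\al\|-1]\mid i-1\notin D(\al)\}.
\]
For a binary word $w$ and a weak composition $\al$ we also put
\[
I(w):=\{i\mid w_i=w_{i+1}=1\},\qquad D^+(\al):=D(\al)\cap I(w(\al)).
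\]
Thus $D^+(\al)$ records where the runs of ones are cut into parts, and $\al\mapsto(w(\al),D^+(\al))$ is a bijection from weak compositions to pairs $(w,Q)$ with $w$ a binary word and $Q\subseteq I(w)$.

The index set of \cite{Li} and ours are, respectively,
\begin{align}
\PC(n)&:=\{\al\in\WC(n)\mid D(\al)\setminus\{\|\al\|\}=P(\al)\},\label{PC}\\
\PC^+(n)&:=\{\al\in\WC(n)\mid D^+(\al)\subseteq P(\al)\}.\label{PC+}
\end{align}
The first asks that every descent between two parts be a peak. The second asks this only of descents between two adjacent \emph{positive} parts. Hence $\PC(n)\subseteq\PC^+(n)$, and the two sets contain the same compositions.

A \textit{peak subset} of $[N]$ is a set $T\subseteq[2,N-1]$ without two consecutive elements. Gluing $p-1,p,p+1$ together for each $p\in T$ divides $[N]$ into $N-2|T|$ intervals of odd length, the \textit{blocks} of $T$. Every division of $[N]$ into intervals of odd length arises from exactly one $T$, namely the set of second, fourth, \dots\ positions of the intervals. This is the usual bijection with odd compositions; see \cite{GV,Hs}. The positions which do not begin a block form the set $T\cup(T+1)$. For $w\in\bN^N$, let $w/T$ be the weak composition obtained by summing $w$ over each block. For example, $01110/\{2\}=(2,1,0)$ and $01110/\{2,4\}=(3)$.

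We use \textit{unitriangularity} in the following form. Let $b_\ga$ be a $\bZ$-basis of an abelian group, indexed by a poset in which each element has finitely many predecessors. If $a_\ga\in\pm b_\ga+\sum_{\be<\ga}\bZ b_\be$ for all $\ga$, then the $a_\ga$ also form a $\bZ$-basis. Indeed, they span by induction, and a nontrivial relation is ruled out by looking at a maximal index in it.

\subsection{Weak composition quasisymmetric functions}
Following \cite{GTY}, we work with formal power series in commuting symbols $x_i^a$ $(i\geq1,\ a\in\bN)$ subject to $x_i^ax_i^b=x_i^{a+b}$. Here $x_i^0$ is an idempotent different from $1$. The \textit{monomial functions}
\[
M_\ga:=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\ga_1}\cdots x_{i_\ell}^{\ga_\ell},\qquad \ga=(\ga_1,\dots,\ga_\ell)\in\WC(n),
\]
with $M_\emptyset=1$, form a $\bZ$-basis of $\WCQ_n$, and $\WCQ=\bigoplus_{n\geq0}\WCQ_n$. Grouping the terms of $M_\al M_\be$ by the relative order of their $\ell(\al)+\ell(\be)$ indices shows that
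\begin{equation}\label{prod}
M_\al M_\be\in\operatorname{span}_\bZ\{M_\ga\mid |\ga|=|\al|+|\be|,\ \ell(\ga)\leq\ell(\al)+\ell(\be)\}.
\end{equation}

The \textit{enriched monomial functions} are $\eta_\emptyset:=1$ and
\begin{equation}\label{eta}
\eta_\ga:=\sum_{i_1\leq\cdots\leq i_\ell}2^{|\{i_1,\dots,i_\ell\}|}x_{i_1}^{\ga_1}\cdots x_{i_\ell}^{\ga_\ell}
=\sum_{J\vDash\ell}2^{\ell(J)}M_{J\circ\ga}.
\end{equation}
For $J=(j_1,j_2,\dots)$, the weak composition $J\circ\ga$ is formed by adding up the first $j_1$ parts of $\ga$, then the next $j_2$ parts, and so on. It has length $\ell(J)$, so it is shorter than $\ga$ unless $J=(1^\ell)$, when it equals $\ga$. By unitriangularity with respect to length, $\{\eta_\ga\}_{\ga\in\WC(n)}$ is a $\bZ$-basis of the lattice
\[
L_n:=\bigoplus_{\ga\in\WC(n)}\bZ\,2^{\ell(\ga)}M_\ga .
\]

\section{Enriched $P$-partitions and enriched monomial functions}

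\subsection{Enriched $P$-partitions}
Only chains will be needed. A \textit{labeled chain} is a word $u=u_1\cdots u_N$ of distinct positive integers. Its descent set and peak set are
\[
D(u):=\{i\mid u_i>u_{i+1}\},\qquad P(u):=\{p\mid u_{p-1}<u_p>u_{p+1}\}.
\]
Order the nonzero integers by $-1\prec1\prec-2\prec2\prec\cdots$. An \textit{enriched partition} of $u$, in the sense of \cite{Ste}, is a sequence $f_1\preceq\cdots\preceq f_N$ of nonzero integers such that
\[
f_i=f_{i+1}>0\ \Rightarrow\ u_i<u_{i+1},\qquad f_i=f_{i+1}<0\ \Rightarrow\ u_i>u_{i+1}.
\]
Given weights $w\in\bN^N$, let $\La(u,w):=\sum_f x_{|f_1|}^{w_1}\cdots x_{|f_N|}^{w_N}$, summed over these sequences.

\begin{lem}[{cf.\ \cite[\S3.3]{GV}}]\label{exp}
For any labeled chain $u$ of length $N$ and any $w\in\bN^N$,
\[
\La(u,w)=\sum_{T\subseteq P(u)}(-1)^{|T|}\eta_{w/T}.
\]
\end{lem}

\begin{proof}
Fix $i_1\leq\cdots\leq i_N$ and count the enriched partitions with $|f_j|=i_j$ for all $j$. The signs are chosen independently on the maximal intervals where $i_j$ is constant. On such an interval the conditions say that the minus signs come first, the labels with a minus sign decrease, and the labels with a plus sign increase.

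If the interval contains a peak and both its neighbors, the peak can take neither sign. Otherwise the labels decrease to their minimum and then increase. The signs must then be minus before the minimum and plus after it, while both signs are allowed at the minimum. So the count is
\[
2^{|\{i_1,\dots,i_N\}|}\prod_{p\in P(u)}\bigl(1-\chi(i_{p-1}=i_p=i_{p+1})\bigr),
\]
where $\chi$ is $1$ on a true statement and $0$ on a false one. Expand the product, multiply by $x_{i_1}^{w_1}\cdots x_{i_N}^{w_N}$, and sum over $i_1\leq\cdots\leq i_N$. The term indexed by $T\subseteq P(u)$ retains the sequences which are constant on each block of $T$, so it contributes $(-1)^{|T|}\eta_{w/T}$.
\end{proof}

\subsection{Weak peak quasisymmetric functions}
For a weak composition $\al$, the chain $P_\al$ of \cite{Li} labels the positions of $w(\al)$ by $1,\dots,\|\al\|$. The zeros are numbered first, from left to right. The strings coming from positive parts are numbered next, from the last string to the first, and from left to right inside each string. So $P_\al$ has descent set $D(\al)\setminus\{\|\al\|\}$ and peak set $P(\al)$. One defines
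\[
K_\al:=\La(P_\al,w(\al)),\qquad \WPQ_n:=\operatorname{span}_\bZ\{K_\al\mid\al\in\WC(n)\},
\]
with $K_\emptyset=1$, and $\WPQ:=\bigoplus_{n\geq0}\WPQ_n$. By Lemma \ref{exp},
\begin{equation}\label{Keta}
K_\al=\sum_{T\subseteq P(\al)}(-1)^{|T|}\eta_{w(\al)/T}.
\end{equation}

\section{The ring of weak peak quasisymmetric functions}

For $m\in\bN$ and $\ga=(\ga_1,\dots,\ga_\ell)$ define the binary words
\[
c(m):=\begin{cases}1^m,&m\text{ odd},\\ 0\,1^m,&m\text{ even},\end{cases}
\qquad c(\ga):=c(\ga_1)\cdots c(\ga_\ell).
\]
In particular $c(0)=0$. Order binary words first by length, and then lexicographically with $0<1$.

\begin{lem}\label{code}
{\rm(i)} If $w$ is a binary word of length $N$ and $T$ is a peak subset of $[N]$, then $c(w/T)\leq w$, with equality if and only if $T\subseteq I(w)$.

{\rm(ii)} The map $\al\mapsto\hat\al:=w(\al)/D^+(\al)$ is a bijection from $\PC^+(n)$ onto $\WC(n)$.
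\end{lem}

\begin{proof}
(i) The word $c(m)$ is the smallest binary word of odd length and sum $m$. We get $c(w/T)$ from $w$ by replacing each block, of sum $m$ say, by $c(m)$. Replacing a factor of a word by a smaller one makes the word smaller. Hence $c(w/T)\leq w$, with equality if and only if every block already has the form $c(m)$. A binary word of odd length has this form exactly when all its letters after the first are $1$. So equality means that $w$ is $1$ on $T\cup(T+1)$, that is, $T\subseteq I(w)$.

(ii) If $i\in D^+(\al)$ and $i-1\in D(\al)$, then $w(\al)$ is $1$ at both positions, so $i-1\in D^+(\al)$. Therefore $D^+(\al)\subseteq P(\al)$ if and only if $D^+(\al)$ is a peak subset. Thus $\PC^+(n)$ corresponds to the pairs $(w,Q)$ in which $w$ has sum $n$ and $Q\subseteq I(w)$ is a peak subset. By the proof of (i), such a pair is a word of sum $n$ divided into blocks $c(\ga_1),\dots,c(\ga_\ell)$. This is the same datum as the weak composition $\ga=w/Q$ of $n$.
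\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{main}
{\rm WPQSym} is a graded subring of {\rm WCQSym}. For every $n\geq0$,
\begin{equation}\label{lattice}
\WPQ_n=\bigoplus_{\ga\in\WC(n)}\bZ\,2^{\ell(\ga)}M_\ga,
\end{equation}
and $\{K_\al\}_{\al\in\PC^+(n)}$ is a $\bZ$-basis of this module. In particular, the $K_\al$ with $\al\in\PC(n)$ are linearly independent and span a direct summand of it.
\end{theorem}

\begin{proof}
For $\be,\ga\in\WC(n)$ write $\be\ll\ga$ if
\[
c(\be)<c(\ga),\qquad\text{or}\qquad c(\be)=c(\ga)\ \text{ and }\ \ell(\be)>\ell(\ga).
\]
This is a strict partial order. Each $\ga$ has finitely many predecessors, since they have length at most $\ell(c(\ga))$.

Let $\al\in\PC^+(n)$, $w=w(\al)$ and $Q=D^+(\al)$. Since $Q\subseteq P(\al)\subseteq D(\al)$, we have $Q=P(\al)\cap I(w)$. Apply Lemma \ref{code}(i) to the sets $T\subseteq P(\al)$ in \eqref{Keta}.
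\begin{itemize}
\item If $T=Q$, then $w/T=\hat\al$ and $c(\hat\al)=w$.
\item If $T\subsetneq Q$, then $c(w/T)=w$, and $w/T$ is longer than $\hat\al$.
\item If $T\not\subseteq Q$, then $T\not\subseteq I(w)$, so $c(w/T)<w$.
\end{itemize}
Consequently
\[
K_\al\in(-1)^{|Q|}\eta_{\hat\al}+\sum_{\be\ll\hat\al}\bZ\,\eta_\be .
\]
By Lemma \ref{code}(ii) and unitriangularity, $\{K_\al\}_{\al\in\PC^+(n)}$ is a $\bZ$-basis of $L_n$. Every $K_\al$ with $\al\in\WC(n)$ lies in $L_n$ by \eqref{Keta}. Hence $\WPQ_n=L_n$, which is \eqref{lattice}.

Finally $1\in L_0$, and $L_mL_n\subseteq L_{m+n}$, because $2^{\ell(\ga)}$ divides $2^{\ell(\al)+\ell(\be)}$ for each $\ga$ in \eqref{prod}. So WPQSym is a graded subring.
\end{proof}

\begin{exam}
For $\al=(0,1,2,0)$ we have $w(\al)=01110$, $P(\al)=\{2,4\}$ and $D^+(\al)=\{2\}$, so $\hat\al=(2,1,0)$. Formula \eqref{Keta} reads
\[
K_{0120}=-\eta_{210}+\eta_{01110}-\eta_{012}+\eta_3 .
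\]
The four indices have codes $01110$, $01110$, $01011$ and $111$, and they are listed in decreasing order for $\ll$.
\end{exam}

\begin{rem}\label{false}
We have $\PC(0)=\PC^+(0)$. For $n\geq1$, however, all the weak compositions $(1,0^j,n-1)$ with $j\geq1$ lie in $\PC^+(n)\setminus\PC(n)$. By Theorem \ref{main}, the span of $\{K_\al\}_{\al\in\PC(n)}$ then has infinite corank in $\WPQ_n$, contrary to \cite[Theorem 3.6]{Li}. The step that fails there is the claim that every $K_\be$ equals some $K_\al$ with $\al\in\PC(n)$.

For $n=1$ this can be seen directly. If $|\al|=1$, then $K_\al$ is $2^{\ell(\al)}M_\al$ plus monomial functions with shorter indices, so all these $K_\al$ are linearly independent. Yet $(1,0)\notin\PC(1)$, since $D(1,0)=\{1\}$, $\|(1,0)\|=2$ and $P(1,0)=\emptyset$.

Two other natural repairs also fail. One cannot redefine WPQSym as the span of the smaller family, as $K_0K_1=K_{01}+K_{10}$ shows that this span is not a ring. Nor can one take all the distinct $K_\al$ as a basis, because the four distinct functions
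\[
K_{02}=\eta_{011},\quad K_{011}=\eta_{011}-\eta_2,\quad K_{110}=\eta_{110},\quad K_{20}=\eta_{110}-\eta_2
\]
satisfy $K_{02}-K_{011}=K_{110}-K_{20}$.
\end{rem}

\section{Hopf algebra and Rota-Baxter structures}

\subsection{WPQSym as a subalgebra}
By \cite{GTY}, WCQSym is a Hopf algebra with
\begin{equation}\label{hopf}
\Delta(M_\al)=\sum_{\be\ga=\al}M_\be\otimes M_\ga,\qquad
S(M_\al)=(-1)^{\ell(\al)}\sum_{J\vDash\ell(\al)}M_{J\circ\al^r},
\end{equation}
and counit $M_\al\mapsto\delta_{\al,\emptyset}$, where $\be\ga$ is the concatenation and $\al^r$ is the reverse of $\al$. Moreover, $R(M_\al):=M_{(0,\al)}$ defines a Rota-Baxter operator of weight $1$, that is, $R(a)R(b)=R(aR(b)+R(a)b+ab)$. The subalgebra assertions of \cite[Theorems 4.2 and 5.2]{Li} now need no computation. We do not discuss the quotient maps considered in \cite{Li}.

\begin{cor}
{\rm WPQSym} is a Hopf subalgebra of {\rm WCQSym} and is stable under $2R$. Moreover $\WPQ\otimes\bQ=\WCQ\otimes\bQ$, so this algebra is stable under $R$.
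\end{cor}

\begin{proof}
Use \eqref{lattice}. In \eqref{hopf} the coproduct preserves the total length of the indices and the antipode does not increase it, while $R$ increases it by one.
\end{proof}

\subsection{Explicit formulas}
We finish with short derivations of Li's formulas for the $K_\al$. Given $\al$ and $\be$, relabel $P_\al$ and $P_\be$, keeping the relative order of the labels in each, so that all labels are distinct and those of weight $0$ are smaller than those of weight $1$. For a shuffle $v$ of the two chains, let $w_v$ be its word of weights, and let $\ga(v)$ be the weak composition corresponding to the pair $(w_v,D(v)\cap I(w_v))$.

Let $Z(v)$ be the set of peaks of $v$ of weight $0$. Both neighbors of such a peak have smaller labels, hence weight $0$. For $T\subseteq Z(v)$, let $\ga(v,T)$ be obtained from $\ga(v)$ by deleting the zeros at the positions $T\cup(T+1)$ of $w_v$.

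\begin{prop}[{cf.\ \cite[\S3]{Li}}]
With $v$ running over all shuffles of the two relabeled chains,
\[
K_\al K_\be=\sum_v\sum_{T\subseteq Z(v)}(-1)^{|T|}K_{\ga(v,T)} .
\]
\end{prop}

\begin{proof}
As in \cite{Ste}, an assignment of nonzero integers to the labels is an enriched partition of exactly one ordering of the labels: sort by value, breaking ties increasingly at positive values and decreasingly at negative ones. This ordering is a shuffle of the two chains exactly when the assignment restricts to an enriched partition of each. Hence $K_\al K_\be=\sum_v\La(v,w_v)$.

The peaks of $v$ of weight $1$ are those of $\ga(v)$, so $P(v)=Z(v)\sqcup P(\ga(v))$. Gluing along $T\subseteq Z(v)$ shortens runs of zeros without emptying them. It therefore turns $w_v$ into $w(\ga(v,T))$ and carries $P(\ga(v))$ to $P(\ga(v,T))$. By \eqref{Keta}, the terms of Lemma \ref{exp} whose index set meets $Z(v)$ in $T$ add up to $(-1)^{|T|}K_{\ga(v,T)}$.
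\end{proof}

Let $N=\|\al\|$. Write $\be|\ga=\al$ if $\be$ and $\ga$ arise by cutting $\al$ at one of the $N+1$ places of $w(\al)$, possibly inside a positive part. The \textit{transpose} $\al^t$ is determined by
\[
w(\al^t)=w(\al)^r,\qquad D^+(\al^t)=\{N-i\mid i\in I(w(\al))\setminus D^+(\al)\}.
\]

\begin{prop}[{\cite[Theorem 4.2]{Li}}]
For any weak composition $\al$,
\[
\Delta(K_\al)=\sum_{\be|\ga=\al}K_\be\otimes K_\ga,\qquad S(K_\al)=(-1)^{\|\al\|}K_{\al^t}.
\]
\end{prop}

\begin{proof}
By \eqref{hopf}, $\Delta$ is evaluation at the ordered alphabet $x_1<x_2<\cdots<y_1<y_2<\cdots$. An enriched partition of $P_\al$ then uses the $x$'s on an initial segment and the $y$'s on the rest, with no condition between the two segments. These segments have the weights and descent sets of $P_\be$ and $P_\ga$, where $\be|\ga=\al$. This gives the first formula.

For $\ga$ of length $\ell\geq1$ and $A\subseteq[\ell-1]$, let $\ga_A$ be obtained by merging the $i$th and $(i+1)$st parts of $\ga$ for all $i\in[\ell-1]\setminus A$. By \eqref{eta} and \eqref{hopf},
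\begin{align*}
S(\eta_\ga)&=\sum_{B\subseteq A\subseteq[\ell-1]}(-2)^{|A|+1}M_{(\ga_B)^r}\\
&=\sum_{B\subseteq[\ell-1]}(-2)^{|B|+1}(1-2)^{\ell-1-|B|}M_{(\ga_B)^r}=(-1)^\ell\eta_{\ga^r}.
\end{align*}
Every index in \eqref{Keta} has length congruent to $N$ modulo $2$. So it remains to check that $P(\al^t)=\{N+1-p\mid p\in P(\al)\}$. Unless $w(\al)$ is $0$ at both $i$ and $i+1$, the position $i\in[N-1]$ is a descent of $P_\al$ if and only if $N-i$ is not a descent of $P_{\al^t}$. Since peaks occur only at letters $1$, the claim follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABS} M. Aguiar, N. Bergeron, F. Sottile:
\textit{Combinatorial Hopf algebras and generalized Dehn-Sommerville relations}, Compositio Math. \textbf{142} (2006), 1--30.

\bibitem{GV} D. Grinberg, E. A. Vassilieva:
\textit{Weighted posets and the enriched monomial basis of QSym}, S\'em. Lothar. Combin. \textbf{85B} (2021), arXiv:2202.04720.

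\bibitem{GTY} L. Guo, J.-Y. Thibon, H. Yu:
\textit{Weak composition quasi-symmetric functions, Rota-Baxter algebras and Hopf algebras}, arXiv:1702.08011.

\bibitem{Hs} S. K. Hsiao:
\textit{Structure of the peak Hopf algebra of quasisymmetric functions}, preprint, 2007.

\bibitem{Li} Y. Li:
\textit{On weak peak quasisymmetric functions}, arXiv:1708.08329. Statement numbers and our comments refer to the arXiv text.

\bibitem{Ste} J. Stembridge:
\textit{Enriched $P$-partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 763--788.

\end{thebibliography}

\end{document}
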